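\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\supt}{\operatorname{supt}}
\newcommand{\dest}{\operatorname{dest}}
\newcommand{\src}{\operatorname{src}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\HomeoI}{{\operatorname{Homeo}_+(I)}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\str}[1]{\mathtt{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[The isomorphism theorem for fast groups]{A short proof of the isomorphism theorem for groups of fast homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bleak, Brin, Kassabov, Moore and Zaremsky showed that the group generated by a geometrically fast subset of \(\HomeoI\) with finitely many transition points is determined by a finite dynamical diagram, as is its order preserving action on the orbits of certain marked points. We give a short, self-contained proof. The main step shows that this action is faithful. Given a word, we round an arbitrary point down to a point at which the same letters act and to whose orbit the ping-pong argument applies.
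\end{abstract}

\maketitle

\section{Introduction}

Since the work of Klein \cite{Klein}, the \emph{ping-pong argument} has been a standard way to prove that a group is free or a free product. Bleak, Brin, Kassabov, Moore and Zaremsky \cite{BBKMZ} found another use for it in \(\HomeoI\), the group of increasing homeomorphisms of \(I=[0,1]\). They introduced \emph{geometrically fast} generating sets, whose members play ping-pong only on their supports. The resulting groups are usually far from free, but they are determined by a finite record of how the supports overlap, called the \emph{dynamical diagram}.

For example, let \(a\) and \(c\) form a geometrically fast pair, each supported on one interval. They generate \(\Z\times\Z\) if the intervals are disjoint, \(\Z\wr\Z\) if they are nested, and Thompson's group \(F\) otherwise.

The general statement is the main theorem of \cite{BBKMZ}. In it, \(M\gen{X}\) is the union of the \(\gen{X}\)-orbits of finitely many points, the initial markers of the canonical marking. All of these terms are defined in Sections \ref{DefSec} and \ref{FastSec}.

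\begin{thm}[{\cite[Theorem 1.1]{BBKMZ}}]\label{Main}
Let \(X,Y\subseteq\HomeoI\) be geometrically fast, each with finitely many transition points. The bijection \(X\to Y\) given by an isomorphism of their dynamical diagrams extends to an isomorphism \(\phi:\gen{X}\to\gen{Y}\). Furthermore, these groups act faithfully on \(M\gen{X}\) and \(M\gen{Y}\), and there is an order preserving bijection \(\theta:M\gen{X}\to M\gen{Y}\) such that
\[
(xf)\theta=(x\theta)\phi(f)\qquad\textrm{for all } x\in M\gen{X} \textrm{ and } f\in\gen{X}.
\]
\end{thm}

This theorem is an ingredient in the construction of elementary amenable subgroups of \(F\) by Bleak, Brin and Moore \cite{BBM}, in the description of fast bump groups as diagram groups by Belk and Stott \cite{BS}, and in Golan's identification of the irreducible ones with the groups \(F_n\) \cite{Golan}. These papers quote the theorem, and the original proof is the only one we know of.

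The difficult part is faithfulness. Ping-pong shows that the orbit of a marker is a tree, once the edges at which a generator acts trivially are discarded. Other orbits can contain cycles. In the last case of the example above, \(ac^{-1}\) fixes a point which both \(a\) and \(c\) move. In \cite[\S5]{BBKMZ} each point is assigned a symbolic \emph{history}, and faithfulness is deduced from eleven lemmas by treating trivial, finite and infinite histories in turn. The order on the orbits is then identified with a reverse lexicographic order on words \cite[\S6]{BBKMZ}.

Our proof needs no histories, return words or lexicographic order. We fix the word first. It determines a closed set \(Z\) such that the same letters act at a point \(x\) as at the last point of \(Z\) weakly to the left of \(x\). Every point of \(Z\) has a tree for its orbit, so the other orbits never have to be analyzed. To construct \(\theta\), we compare two orbit points by moving one of them back to a marker.

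Several ideas are taken from \cite{BBKMZ}: the plan of passing to the orbits of the markers, local reduction, the canonical marking, and Lemmas \ref{PingPong} and \ref{Tree} below, which are forms of Lemmas 5.2 and 5.7 there. Rounding down also occurs in \cite[Claim 5.14]{BBKMZ}, for points of trivial history. The new point is that it works for all points at once when the set to which one rounds depends on the word. Local reduction is treated as a function of the base point in \cite[\S2.1]{BS}. The principle that a ping-pong configuration determines the order of an orbit appears, for free groups acting on the circle, in \cite{Matsumoto} and \cite[Lemma 4.2]{MR}. No result from these papers is assumed in our proof.

Sections \ref{DefSec} and \ref{FastSec} contain the definitions and two facts about markers. Faithfulness is proved in Section \ref{FaithfulSec}, and Theorem \ref{Main} in Section \ref{IsoSec}.

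\section{Notation and conventions}\label{DefSec}

Homeomorphisms act on the right. The \emph{support} \(\supt(f)\) of \(f\in\HomeoI\) is the set of points that \(f\) moves, and its components are the \emph{orbitals} of \(f\). We only consider homeomorphisms with finitely many orbitals. The left and right endpoints of the orbitals are called left and right \emph{transition points}. Generating sets are assumed not to contain the identity.

A \emph{bump} is a homeomorphism with exactly one orbital. It is \emph{positive} if it moves the points of this orbital to the right. Each \(f\) is the product of commuting bumps, one for each of its orbitals, called the \emph{signed bumps} of \(f\). A positive bump \(a\) is \emph{used in} \(X\subseteq\HomeoI\) if \(a\) or \(a^{-1}\) is a signed bump of an element of \(X\).

Let \(A\) be a set of positive bumps. A \emph{word} \(\str{w}\) is a finite string of letters from \(A^\pm:=A\cup A^{-1}\), and \(w\) is the homeomorphism that it represents. The empty word is \(\varepsilon\). If \(\str{w}=\str{ubv}\) with \(b\in A^\pm\), then this occurrence of \(\str{b}\) is \emph{active at \(x\)} if \(xu\in\supt(b)\). The \emph{local reduction} \(\str{w}_x\) is obtained by deleting the letters which are not active at \(x\) and then freely reducing.

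Deleting an inactive letter, or an adjacent pair \(\str{bb}^{-1}\), changes neither the final image of \(x\) nor the points to which the other letters are applied. Hence \(xw_x=xw\), and every letter of \(\str{w}_x\) is active at \(x\). It is also immediate from the definition that, in the free group on \(A\),
\begin{equation}\label{Cocycle}
(\str{uv})_x=\str{u}_x\,\str{v}_{xu}
\qquad\textrm{and}\qquad
(\str{u}^{-1})_{xu}=(\str{u}_x)^{-1}.
\end{equation}

\section{Fast sets and their markings}\label{FastSec}

Let \(A\) be a finite set of positive bumps, and write \(\supt(a)=(\ell_a,r_a)\). A \emph{marking} chooses a \emph{marker} \(t_a\in\supt(a)\) for each \(a\in A\). The two \emph{feet} of \(a\) are
\[
\src(a)=\dest(a^{-1}):=(\ell_a,t_a)
\qquad\textrm{and}\qquad
\dest(a)=\src(a^{-1}):=[t_aa,r_a).
\]
Thus for every \(b\in A^\pm\),
\begin{equation}\label{Feet}
\big(\supt(b)\setminus\src(b)\big)b=\dest(b).
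\end{equation}
The set \(A\) is \emph{geometrically fast} if it has a marking whose \(2|A|\) feet are pairwise disjoint. From now on only such markings are considered.

A set \(X\subseteq\HomeoI\) with finitely many transition points is \emph{geometrically fast} if no two of its elements share a left transition point or share a right transition point, and the set \(A\) of bumps used in \(X\) is geometrically fast. The first condition implies that \(A\) is finite. The vertices of the \emph{dynamical diagram} of \(X\) are the feet of \(A\), ordered from left to right. For each \(f\in X\) and each signed bump \(b\) of \(f\), there is an edge from \(\src(b)\) to \(\dest(b)\) labeled \(f\). The order of the feet can be read from the transition points, so it does not depend on the marking. An \emph{isomorphism} of diagrams is an order preserving isomorphism of directed graphs which induces a bijection of the labels.

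A marker is \emph{initial} if it is not of the form \(t_cc\) with \(c\in A\). Let \(M=M_A\) be the set of initial markers, and let \(M\gen{A}\) be the union of their orbits.

\begin{lemma}\label{Endpoints}
No initial marker lies in a foot, and every marker lies in \(M\gen{A}\). A transition point which lies in a foot belongs to \(M\gen{A}\).
\end{lemma}

\begin{proof}
A marker which is not initial equals \(t_cc\) for a smaller marker \(t_c\). By induction from left to right, all markers lie in \(M\gen{A}\). The feet are disjoint nondegenerate intervals, so an endpoint of a foot is never interior to a foot. If it lies in a foot, it is therefore the closed end \(t_cc\) of that foot. This gives the other two assertions.
\end{proof}

The \emph{canonical marking} of \cite[\S4]{BBKMZ} is the one in the next lemma. Let \(Q_a\) denote the first foot to the right of \(\src(a)\).

\begin{lemma}\label{Canonical}
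There is a marking in which \(t_a\) is the midpoint of \(\supt(a)\) if \(Q_a=\dest(a)\), and is the left endpoint of \(Q_a\) otherwise.
\end{lemma}

\begin{proof}
Start with any marking and adjust the markers in increasing order of \(\ell_a\). If \(Q_a=\dest(a)\), then no foot of another bump meets \(\supt(a)\), and we may move \(t_a\) to the midpoint. Otherwise, slide \(t_a\) to the right until it reaches the left endpoint of \(Q_a\). The source of \(a\) grows into unoccupied space and its destination shrinks, so the feet stay disjoint. The left endpoint of \(Q_a\) does not move later. Indeed, it is either a transition point or \(t_cc\) for a bump \(c\) whose source precedes \(\src(a)\), and such a \(c\) has already been treated.
\end{proof}

In the canonical marking, \(t_a\) fails to be initial exactly when \(Q_a=\dest(c)\) for some \(c\in A\setminus\{a\}\). \emph{Whether \(t_a\) is initial thus depends only on the order of the feet.}

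If \(A\) is the set of bumps used in \(X\), then \(M\gen{X}\) denotes the union of the \(\gen{X}\)-orbits of the initial markers for the canonical marking. Notice that \(\gen{X}\subseteq\gen{A}\), and that each letter of \(A^\pm\) agrees on its support with an element of \(X\cup X^{-1}\). The two groups therefore have the same orbits, and \(M\gen{X}=M\gen{A}\).

\section{The ping-pong argument and faithfulness}\label{FaithfulSec}

Throughout this section, \(A\) is a finite geometrically fast set of positive bumps with a fixed marking.

\begin{lemma}\label{PingPong}
Suppose that \(p\) lies in no foot. If \(\str{w}_p=\varepsilon\), then \(pw=p\). If \(\str{w}_p\) ends with \(\str{b}\), then \(pw\in\dest(b)\).
\end{lemma}

\begin{proof}
Recall that \(pw=pw_p\), and apply the letters of \(\str{w}_p\) to \(p\) one at a time. Each is active, so by \eqref{Feet} it sends the current point into its destination unless that point is in its source. The first letter is applied to \(p\), which is in no source. By induction, a letter \(\str{c}\) following a letter \(\str{b}\) is applied to a point of \(\dest(b)\). Since \(c\ne b^{-1}\), this foot is disjoint from \(\src(c)=\dest(c^{-1})\).
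\end{proof}

\begin{lemma}\label{Tree}
Suppose that some point in the orbit of \(p\) lies in no foot. If \(pw=p\), then \(\str{w}_p=\varepsilon\).
\end{lemma}

\begin{proof}
Write \(p=qu\), where \(q\) lies in no foot. Then \(uwu^{-1}\) fixes \(q\), so \((\str{uwu}^{-1})_q=\varepsilon\) by Lemma \ref{PingPong}. By \eqref{Cocycle}, this says that \(\str{u}_q\,\str{w}_p\,(\str{u}_q)^{-1}\) is trivial in the free group.
\end{proof}

\begin{thm}\label{Faithful}
The action of \(\gen{A}\) on \(M\gen{A}\) is faithful.
\end{thm}

\begin{proof}
Let
\[
C:=\{\ell_a,\ r_a,\ t_aa^k \mid a\in A \textrm{ and } k\in\Z\}.
\]
The points \(t_aa^k\) converge to \(r_a\) as \(k\to\infty\) and to \(\ell_a\) as \(k\to-\infty\), so \(C\) is closed. By Lemma \ref{Endpoints}, \(C\) is contained in the closure of \(M\gen{A}\), and the orbit of each point of \(C\) contains a point lying in no foot. Moreover:
\begin{itemize}
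\item[\((*)\)] if \(y\le z\) and \((y,z]\) misses \(C\), then \(y\) and \(z\) are in the supports of the same elements of \(A\).
\end{itemize}
Indeed, if \(\supt(a)\) contains \(y\) but not \(z\), then \(r_a\in(y,z]\). If it contains \(z\) but not \(y\), then \(t_aa^k\in(y,z]\) for all sufficiently negative \(k\).

Suppose that \(w\) fixes \(M\gen{A}\) pointwise but moves some \(x\in I\). Consider the closed set
\[
Z:=\bigcup\{Cu^{-1}\mid \str{u}\textrm{ is a prefix of }\str{w}\},
\]
where the empty prefix is included. Since \(x\) is in the support of some \(a\), we have \(\ell_a\in Z\cap[0,x]\). Let \(p\) be the greatest element of \(Z\cap[0,x]\). For each prefix \(\str{u}\) of \(\str{w}\), the interval \((pu,xu]=(p,x]u\) misses \(C\). By \((*)\), the same letters of \(\str{w}\) are active at \(p\) as at \(x\), and so \(\str{w}_x=\str{w}_p\).

The point \(p\) is in the orbit of a point of \(C\). It therefore lies in the closure of \(M\gen{A}\), which gives \(pw=p\), and Lemma \ref{Tree} applies to it. We conclude that \(\str{w}_x=\str{w}_p=\varepsilon\). Hence \(xw=x\), a contradiction.
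\end{proof}

\section{Proof of the isomorphism theorem}\label{IsoSec}

Let \(X\) and \(Y\) be as in Theorem \ref{Main}. Let \(A\) and \(A'\) be the sets of bumps used in them, with their canonical markings. The isomorphism of diagrams gives a bijection \(a\mapsto a'\) from \(A\) to \(A'\) which preserves the order of the feet. We extend it to words, writing \(\str{w}\mapsto\str{w}'\). As observed after Lemma \ref{Canonical}, the map \(t_a\mapsto t_{a'}\) restricts to a bijection \(p\mapsto p'\) from \(M_A\) to \(M_{A'}\).

By a \emph{cell} of \(A\) we mean a foot or a singleton \(\{p\}\) with \(p\in M_A\). The cells are pairwise disjoint intervals by Lemma \ref{Endpoints}. If \(t_a\) is initial, then \(\{t_a\}\) is the cell immediately after \(\src(a)\). The correspondence between the cells of \(A\) and of \(A'\) therefore preserves their order.

Since \(\supt(a)\) is the convex hull of the feet of \(a\), a cell is contained in \(\supt(a)\) if it is one of these feet or lies between them, and is disjoint from \(\supt(a)\) otherwise. Consequently, if \(x\) and \(y\) lie in corresponding cells of \(A\) and \(A'\), then for all \(a\in A\) and \(q\in M_A\),
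\begin{equation}\label{Cells}
x\in\supt(a)\iff y\in\supt(a'),
\qquad\quad
x\le q\iff y\le q'.
\end{equation}

\begin{lemma}\label{SameCell}
For every \(p\in M_A\) and every word \(\str{w}\), the points \(pw\) and \(p'w'\) lie in corresponding cells.
\end{lemma}

\begin{proof}
By Lemma \ref{PingPong}, it suffices to show that \((\str{w}_p)'=(\str{w}')_{p'}\). We use induction on the length of \(\str{w}\), the case \(\str{w}=\varepsilon\) being trivial. If the equation holds for \(\str{w}\), then \(pw\) and \(p'w'\) lie in corresponding cells. By \eqref{Cells}, a letter \(b\) moves \(pw\) if and only if \(b'\) moves \(p'w'\). By \eqref{Cocycle}, the equation holds for \(\str{wb}\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let \(p,q\in M_A\), and let \(\str{u}\) and \(\str{v}\) be words. By Lemma \ref{SameCell} and \eqref{Cells},
\[
pu\le qv\iff puv^{-1}\le q\iff p'u'(v')^{-1}\le q'\iff p'u'\le q'v'.
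\]
Thus \(\theta:pu\mapsto p'u'\) is a well defined order preserving bijection from \(M\gen{A}=M\gen{X}\) to \(M\gen{A'}=M\gen{Y}\). By construction, \((xw)\theta=(x\theta)w'\) for all \(x\in M\gen{A}\) and all words \(\str{w}\).

In particular, \(w\) fixes \(M\gen{A}\) pointwise if and only if \(w'\) fixes \(M\gen{A'}\) pointwise. By Theorem \ref{Faithful}, \(w\) is the identity if and only if \(w'\) is. Hence \(\phi:w\mapsto w'\) is an isomorphism from \(\gen{A}\) to \(\gen{A'}\).

Finally, each \(f\in X\) is the product of its signed bumps, which are the directed edges labeled \(f\). The isomorphism of diagrams carries these to the directed edges labeled by the corresponding element of \(Y\), so \(\phi(f)\) is that element. The restriction of \(\phi\) to \(\gen{X}\) is the required isomorphism. The actions of \(\gen{X}\) and \(\gen{Y}\) are faithful by Theorem \ref{Faithful}.
\end{proof}

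\begin{remark}
The proof works for any markings of \(A\) and \(A'\) such that \(t_a\) is initial exactly when \(t_{a'}\) is. Some compatibility is needed for \(\theta\) to exist. By Lemma \ref{PingPong}, distinct initial markers lie in distinct orbits, so \(|M_A|\) is the number of orbits in \(M\gen{A}\). If \(A=\{a,c\}\) with \(\ell_a<\ell_c<r_a<r_c\), this number is one when \(t_c=t_aa\) and two otherwise.
\end{remark}

\end{document}
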